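# A Short Proof of the Compute–Forward Theorem for Discrete and Continuous Inputs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In compute–forward, a receiver recovers linear combinations of the codewords sent over a multiple-access channel. Pastore, Lim, Feng, Nazer and Gastpar obtained a simultaneous-decoding rate region for continuous inputs by transporting a finite-field coding theorem to the integers and then to the reals. This paper gives a short, direct proof that treats the three alphabets together and does not use the finite-field theorem. The fractional parts and the rare large values of the inputs are placed in a dither, so the channel never has to be approximated. What remains is a collision bound for nested parity checks and an elementary count of lattice points. The proof covers every channel in the original theorem. It also covers any memoryless channel for which the mutual information between the inputs and the output is finite, and it allows cost constraints.

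**Index Terms.** Compute–forward, linear codes, multiple-access channel, simultaneous decoding, dithering, algebraic entropy.

## I. Introduction

A receiver that needs only a sum of codewords can often decode at higher rates than one that needs each codeword, provided that the codebooks share a linear structure. The source coding form of this effect goes back to Körner and Marton [1], and Nazer and Gastpar [2] developed it into compute–forward for Gaussian networks. Several combinations may be decoded one after another [3] or simultaneously. Lim *et al.* [4], [5] analyzed simultaneous decoding over finite fields. Pastore *et al.* [6, Thm. 3] extended the resulting region to real inputs and integer coefficients, and their theorem is the subject of this paper.

The only proof known to us is the one in [6]. It starts from the coding theorem of [5] and lets the field size grow, using theorems of van der Corput and Minkowski, Korkin–Zolotarev reduction, and three results on matroid representability. It then refines a quantizer. This second limit needs more lattice reduction, a multivariate form of a lemma of Makkuva and Wu [7], a truncation lemma, and a continuity lemma that is proved separately for two classes of channels. Discretization has since been applied to other network problems [8], [9]. The conclusion of [6] suggests seeking a direct derivation, based on an information-density decoder, for a broader class of channels.

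We give such a derivation. To see the idea, take two users with real i.i.d. inputs and a receiver that wants $U_1+U_2$. Split $\nu U_k$ into its integer part $V_k$ and its fractional part $D_k$. Reveal the sequences $D_1^n,D_2^n$, along with $nr$ bits of parity checks on each $V_k^n$, using the same checks for both users. The receiver can find the sum if $r>H(V_1+V_2|Y)$. User $k$ retains at least $h(U_k)+\log\nu-r$ bits of entropy per symbol, and can draw a codebook of any smaller rate from the conditional law of its input. This suggests the rates
$$R_k<h(U_k)-\bigl(H(V_1+V_2|Y)-\log\nu\bigr).$$
The output $Y$ is the true one, since the transmitted signal was never quantized. The general proof rests on three observations.

1. The rare large values of $V_k$ can be revealed too, at negligible cost. Finitely many error patterns remain, so one large prime serves for all of them.
2. The probability that an error pattern passes nested parity checks is governed by a greedy column basis. This accounts for the matroids in the rate region.
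3. A lattice that is not spanned by its short vectors has few points in a large cube. Hence only finitely many coefficient subspaces matter as $\nu\to\infty$.

Several ingredients are borrowed. Building a channel code by sampling the input given a hash value is the method of Muramatsu and Miyake [10], [11] and of Yassaee, Aref and Gohari [12]. Its lattice version, in which the dither preserves the input law exactly, appears in Campello, Dadush and Ling [13]. Sorting errors by the combinations they leave intact follows [5] and Lalitha *et al.* [14], whose Theorem 1 treats the corresponding source coding problem with equal rates. The rate region, algebraic entropy, and the plan of reducing to finitely many matrices by counting lattice points are from [6]. No coding theorem or lemma of these papers is assumed here.

Sections II and III fix the notation and the problem. Section IV proves four short lemmas, Section V states the main results, and Section VI evaluates them for Gaussian channels. Section VII concludes. The main argument is completed in Appendices A and B. Appendix C covers a degenerate case, and Appendix D is needed only for Section VI.

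## II. Notation

Logarithms are to base 2, and $[K]=\{1,\dots,K\}$. The rows of $\mathbf Q$ indexed by $\mathcal S$ form $[\mathbf Q]_{\mathcal S}$. Floors act entrywise, and all mappings are measurable. "With high probability" means with probability tending to one as $n\to\infty$.

The pair $(\mathbb U,\mathbb A)$ of codeword and coefficient alphabets is $(\mathbb F_q,\mathbb F_q)$ with $q$ prime, $(\mathbb Z,\mathbb Z)$, or $(\mathbb R,\mathbb Z)$. We call the first two cases *discrete* and the third *continuous*. For $\mathbb A=\mathbb Z$, ranks, spans and kernels are taken over $\mathbb Q$ unless we say "modulo $p$".

## III. Problem Statement

Consider a memoryless multiple-access channel $P_{Y|X_1,\dots,X_K}$. Fix independent auxiliaries $U_1,\dots,U_K\in\mathbb U$ and modulation mappings $X_k=x_k(U_k)$. These determine the law of $(\boldsymbol u,Y)$, where $\boldsymbol u=[U_1\ \cdots\ U_K]^{\mathsf T}$.

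A code of length $n$ has $K$ *one-to-one* encoders $[N_k]\to\mathbb U^n$, where $N_k=\lceil 2^{nR_k}\rceil$. The messages are independent and uniform, and user $k$ applies $x_k$ to each symbol of its codeword. Given a coefficient matrix $\mathbf A\in\mathbb A^{L\times K}$, the decoder estimates $\mathbf A\boldsymbol U$ from $Y^n$, where the rows of $\boldsymbol U\in\mathbb U^{K\times n}$ are the selected codewords. A rate tuple is *achievable* for $\mathbf A$ if there are codes whose average error probability tends to zero.

We also fix cost functions $c_k\colon\mathbb U\to[0,\infty)$ and budgets $P_k>\mathsf E\,c_k(U_k)$. Every codeword of user $k$ must satisfy
$$\frac1n\sum_{i=1}^n c_k(u_{k,i})\le P_k. \tag{1}$$
Taking $c_k=0$ gives the problem of [6].

## IV. Preliminaries

### A. Algebraic entropy

Throughout, $H(\boldsymbol u)$ is assumed finite in the discrete cases. In the continuous case, $\boldsymbol u$ is assumed to have a density, with $h(\boldsymbol u)$ and $H(\lfloor\boldsymbol u\rfloor)$ finite. These are the assumptions of [6].

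**Definition 1** ([6]). For an integer matrix $\mathbf Q$ with $K$ columns, let
$$d_{\mathbf Q}(\boldsymbol u|Y)=\lim_{\nu\to\infty}\frac{H(\mathbf Q\lfloor\nu\boldsymbol u\rfloor|Y)}{\log\nu},\qquad
\mathcal H_{\mathbf Q}(\boldsymbol u|Y)=\liminf_{\nu\to\infty}\bigl\{H(\mathbf Q\lfloor\nu\boldsymbol u\rfloor|Y)-d_{\mathbf Q}(\boldsymbol u|Y)\log\nu\bigr\},$$
provided the first limit exists. Over $\mathbb F_q$, let $\mathcal H_{\mathbf Q}(\boldsymbol u|Y)=H(\mathbf Q\boldsymbol u|Y)$. An identity subscript or a constant $Y$ is omitted.

For integer $\boldsymbol u$ we also have $\mathcal H_{\mathbf Q}(\boldsymbol u|Y)=H(\mathbf Q\boldsymbol u|Y)$. Indeed, $\mathbf Q\lfloor\nu\boldsymbol u\rfloor$ has bounded entropy, determines $\mathbf Q\boldsymbol u$ for large $\nu$, and equals $\nu\mathbf Q\boldsymbol u$ for integer $\nu$.

We use two classical facts.

* **(F1)** (Rényi [15].) Let $\boldsymbol x\in\mathbb R^t$ have a density, with $H(\lfloor\boldsymbol x\rfloor)<\infty$. Then $h(\boldsymbol x)\le H(\lfloor\boldsymbol x\rfloor)$. If $h(\boldsymbol x)$ is finite, then $H(\lfloor m\boldsymbol x\rfloor)-t\log m\to h(\boldsymbol x)$ as the integer $m$ grows.
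* **(F2)** (See [16].) If one or both arguments of a mutual information are quantized by successively finer partitions that generate the Borel sets, the quantized mutual information converges to the original one, finite or not. This is used only in Appendices C and D.

In the continuous case each $h(U_k)$ is finite, since it is bounded above by (F1) and the sum is $h(\boldsymbol u)$. Let $f$ be the density of $\nu U_k$. The fractional part $F_k=\nu U_k-\lfloor\nu U_k\rfloor$ has density $g(t)=\sum_{j\in\mathbb Z}f(j+t)$ on $[0,1)$, so $h(F_k)\le0$. Given $F_k=t$, the integer part has pmf $j\mapsto f(j+t)/g(t)$. Therefore
$$H(\lfloor\nu U_k\rfloor\,|\,F_k)=h(\nu U_k)-h(F_k)\ge h(U_k)+\log\nu. \tag{2}$$
By (2), (F1) and independence, $\mathcal H([\boldsymbol u]_{\mathcal T})=\sum_{k\in\mathcal T}h(U_k)$. Thus $\mathcal H([\boldsymbol u]_{\mathcal T})=\sum_{k\in\mathcal T}\mathcal H(U_k)$ in all three cases.

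### B. Lattice points in a cube

For a subspace $E\subseteq\mathbb Q^K$ and a positive integer $m$, let $E_m$ be the span of the integer vectors $\mathbf x\in E$ with $\|\mathbf x\|_\infty<m$.

**Lemma 1.** *For positive integers $\ell$ and $m$, a translate of $E$ contains at most $\ell^{\dim E}m^{\dim E_m}$ points of $\{0,\dots,\ell m-1\}^K$.*

*Proof.* The points lie in one coset of $E\cap\mathbb Z^K$, a group with $\dim E$ generators. They therefore have at most $\ell^{\dim E}$ residues modulo $\ell$. Write the points with a given residue $\mathbf e\in\{0,\dots,\ell-1\}^K$ as $\ell\mathbf z+\mathbf e$, where $\mathbf z\in\{0,\dots,m-1\}^K$. Any two such $\mathbf z$ differ by an integer vector of $E$ with norm less than $m$, so all of them lie in a translate of $E_m$. On this translate, some $\dim E_m$ coordinates determine the point. This leaves at most $m^{\dim E_m}$ choices of $\mathbf z$. ∎

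The next two lemmas concern the continuous case. Define
$$\Phi_\nu(\mathbf Q)=H(\mathbf Q\lfloor\nu\boldsymbol u\rfloor|Y)-\operatorname{rank}(\mathbf Q)\log\nu,$$
which depends on the integer matrix $\mathbf Q$ only through $E=\ker\mathbf Q$.

**Lemma 2.** *For each $\mathbf Q$, the function $\Phi_\nu(\mathbf Q)$ is bounded above on $\nu\ge1$. If $I(\boldsymbol u;Y)<\infty$, then for all $\mathbf Q$, all positive integers $m$ and all $\nu\ge m$,*
$$\Phi_\nu(\mathbf Q)\ge\kappa+(\dim E-\dim E_m)\log m, \tag{3}$$
*where $\kappa=h(\boldsymbol u)-I(\boldsymbol u;Y)-H(\lfloor\boldsymbol u\rfloor)-K\log3$.*

*Proof.* Let $\bar{\boldsymbol v}=\lfloor\nu\boldsymbol u\rfloor$. The entries of $\boldsymbol x=\bar{\boldsymbol v}-\lfloor\nu\lfloor\boldsymbol u\rfloor\rfloor$ are integers in $[0,\nu+1)$. Given $\lfloor\boldsymbol u\rfloor$, each entry of $\mathbf Q\bar{\boldsymbol v}$ thus takes $O(\nu)$ values, and $\operatorname{rank}(\mathbf Q)$ entries determine the others. Since $H(\lfloor\boldsymbol u\rfloor)<\infty$, this proves the upper bound.

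For (3), put $\ell=\lceil(\nu+1)/m\rceil$, so that $\nu+1\le\ell m\le3\nu$. Given $\lfloor\boldsymbol u\rfloor$ and $\mathbf Q\bar{\boldsymbol v}$, the vector $\boldsymbol x$ lies in a known translate of $E$. Lemma 1 gives
$$H(\bar{\boldsymbol v}|\mathbf Q\bar{\boldsymbol v},Y)\le H(\lfloor\boldsymbol u\rfloor)+(\dim E)\log(3\nu)-(\dim E-\dim E_m)\log m.$$
By (2) and data processing,
$$H(\bar{\boldsymbol v}|Y)\ge h(\boldsymbol u)+K\log\nu-I(\boldsymbol u;Y).$$
Subtract the first bound from the second, and use $K-\dim E=\operatorname{rank}(\mathbf Q)$. ∎

In particular, if $I(\boldsymbol u;Y)<\infty$, then $d_{\mathbf Q}(\boldsymbol u|Y)=\operatorname{rank}(\mathbf Q)$ and
$$\mathcal H_{\mathbf Q}(\boldsymbol u|Y)=\liminf_{\nu\to\infty}\Phi_\nu(\mathbf Q)\in[\kappa,\infty). \tag{4}$$

**Lemma 3** (Uniformity). *Let $I(\boldsymbol u;Y)<\infty$, $t\in\mathbb R$ and $\delta>0$. There is a $\nu_0$ such that, for all $\nu\ge\nu_0$ and all $\mathbf Q$,*
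$$\Phi_\nu(\mathbf Q)\ge\min\{t,\ \mathcal H_{\mathbf Q}(\boldsymbol u|Y)-\delta\}.$$

*Proof.* Choose $m$ with $\kappa+\log m\ge t$. If $E\ne E_m$, then (3) gives $\Phi_\nu(\mathbf Q)\ge t$ for all $\nu\ge m$. The subspaces with $E=E_m$ are spanned by subsets of a fixed finite set. There are finitely many of them, and (4) applies to each. ∎

### C. Matroids and nested parity checks

The matroid $M(\mathbf C)$ records which sets of columns of $\mathbf C$ are linearly independent. Its bases, collected in $\mathscr B(M(\mathbf C))$, are the index sets of column bases of $\mathbf C$. The bases of the dual matroid $M(\mathbf C)^*$ are their complements. If $\mathcal S\in\mathscr B(M(\mathbf C)^*)$, then
$$\mathbf x\mapsto[\mathbf x]_{\mathcal S}\ \text{ is injective on }\ker\mathbf C,\qquad|\mathcal S|=\dim\ker\mathbf C, \tag{5}$$
because the columns outside $\mathcal S$ form a column basis. No further matroid theory is needed.

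Let $p$ be a prime, with $p=q$ if $\mathbb A=\mathbb F_q$. Let $\boldsymbol g_1,\boldsymbol g_2,\dots$ be independent and uniform on $\mathbb F_p^n$, and let $\ell_1,\dots,\ell_K\ge0$ be integers. The $k$-th *syndrome* of a row vector $x^n\in\mathbb A^n$ is
$$\sigma_k(x^n)=(x^n\boldsymbol g_1,\dots,x^n\boldsymbol g_{\ell_k})\bmod p.$$
For $\mathbf X\in\mathbb A^{K\times n}$ with rows $x_k^n$, write $\sigma(\mathbf X)=(\sigma_k(x_k^n))_{k\in[K]}$.

**Lemma 4** (Collision bound). *Let $\mathbf G\in\mathbb A^{s\times K}$ have rank $s$. There is a $\mathcal T\in\mathscr B(M(\mathbf G))$ such that, for every $\boldsymbol\Delta\in\mathbb A^{s\times n}$ of rank $s$ modulo $p$,*
$$\mathsf P\bigl\{\boldsymbol\Delta=\mathbf G\mathbf X\text{ for some }\mathbf X\in\mathbb A^{K\times n}\text{ with }\sigma(\mathbf X)=0\bigr\}\le p^{-\sum_{k\in\mathcal T}\ell_k}.$$

*Proof.* Scan the columns of $\mathbf G$ in order of nondecreasing $\ell_k$. Put $k$ in $\mathcal T$ whenever column $k$ is outside the span of the earlier columns. For each $j\ge1$, the columns with $\ell_k<j$ then have rank $t_j=|\{k\in\mathcal T:\ell_k<j\}|$. Their span modulo $p$, denoted $\mathcal N_j$, has dimension at most $t_j$.

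If $\sigma(\mathbf X)=0$, then $\mathbf X\boldsymbol g_j$ vanishes modulo $p$ in every position $k$ with $\ell_k\ge j$. So the event in question implies $\boldsymbol\Delta\boldsymbol g_j\in\mathcal N_j$ for every $j$. The vectors $\boldsymbol\Delta\boldsymbol g_j$ are independent and uniform on $\mathbb F_p^s$. The probability is therefore at most
$$\prod_{j\ge1}p^{t_j-s}=\prod_{j\ge1}p^{-|\{k\in\mathcal T:\,\ell_k\ge j\}|}=p^{-\sum_{k\in\mathcal T}\ell_k}.\qquad∎$$

## V. Compute–Forward Achievable Rates

**Definition 2** ([6]). Let $\mathbf B\in\mathbb A^{L_{\mathsf B}\times K}$ have full row rank. Let $M$ run over the finitely many matroids $M(\mathbf C)$, where $\mathbf C$ is a matrix over $\mathbb A$ with $L_{\mathsf B}$ columns and nonzero kernel. Put
$$J(\mathbf B,M)=\inf_{\mathbf C:\,M(\mathbf C)=M}\mathcal H_{\mathbf C\mathbf B}(\boldsymbol u|Y).$$
The set $\mathscr Q(\mathbf B)$ consists of the tuples in $\mathbb R_+^K$ with the following property. For every $M$ there is an $\mathcal S\in\mathscr B(M^*)$ such that, for every $\mathcal T\in\mathscr B(M([\mathbf B]_{\mathcal S}))$,
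$$\sum_{k\in\mathcal T}R_k<\mathcal H([\boldsymbol u]_{\mathcal T})-\mathcal H_{\mathbf B}(\boldsymbol u|Y)+J(\mathbf B,M). \tag{6}$$
An inequality whose right side is undefined counts as violated. The region $\mathscr R(\mathbf A)$ is the union of the sets $\mathscr Q(\mathbf B)$ over all $\mathbf B$ such that each row of $\mathbf A$ is an $\mathbb A$-linear combination of rows of $\mathbf B$.

**Theorem 1** (Finite-field and integer compute–forward). *In the discrete cases, every tuple in $\mathscr R(\mathbf A)$ with $R_k<H(U_k)$ for all $k$ is achievable for $\mathbf A$.*

**Theorem 2** (Continuous compute–forward). *Let $(\mathbb U,\mathbb A)=(\mathbb R,\mathbb Z)$, and let $\boldsymbol u$ have a product density with $h(\boldsymbol u)$ and $H(\lfloor\boldsymbol u\rfloor)$ finite. Suppose that at least one of the following holds:*

1. *$I(\boldsymbol u;Y)<\infty$;*
2. *$Y=\sum_kh_kU_k+Z$, with real coefficients $h_k$ and independent real noise $Z$.*

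*Then every tuple in $\mathscr R(\mathbf A)$ is achievable for $\mathbf A$.*

Theorem 2 contains [6, Thm. 3]. That theorem assumes either condition 2 or modulation mappings with finite images and finitely many jumps. Finite images give $I(\boldsymbol u;Y)\le\sum_k\log|x_k(\mathbb R)|$, which implies condition 1.

**Remark 1.** Suppose that column $k$ of $\mathbf B=[b_{i,j}]$ is nonzero, and let $\ker\mathbf C$ be its span. By (5), each $\mathcal S\in\mathscr B(M(\mathbf C)^*)$ is a singleton $\{i\}$ with $b_{i,k}\ne0$. We may thus take $\mathcal T=\{k\}$, and every tuple in $\mathscr Q(\mathbf B)$ satisfies
$$R_k<\mathcal H(U_k)-\mathcal H_{\mathbf B}(\boldsymbol u|Y)+J(\mathbf B,M(\mathbf C)). \tag{7}$$
In the discrete cases the right side is at most $H(U_k)$. The condition $R_k<H(U_k)$, which is absent from [6, Thms. 1 and 2], therefore affects only users that enter none of the decoded combinations.

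Over $\mathbb F_q$, some bound on these users' rates is necessary, since the encoders are one-to-one. Over $\mathbb Z$, the condition can be dropped. For such a user, replace $U_k$ by $NU_k+U_k'$, with $N$ large and $U_k'$ independent and uniform on $\{0,\dots,N-1\}$. Composing $x_k$ and $c_k$ with $\lfloor\cdot/N\rfloor$ leaves $\mathscr Q(\mathbf B)$ unchanged.

Both theorems rest on one coding lemma.

**Lemma 5** (Coding lemma). *Let $\nu>0$, with $\nu=1$ in the discrete cases. Write $\nu U_k=V_k+D_k$, where $V_k$ is a function of $U_k$ with finitely many values in $\mathbb A$. Let $\boldsymbol v$ and $\boldsymbol d$ be the corresponding vectors, and let $\mathbf B\in\mathbb A^{L_{\mathsf B}\times K}$ have full row rank. Suppose that $r_1,\dots,r_K\ge0$ satisfy:*

*(a) $R_k+r_k<H(V_k|D_k)$ for every $k$;*

*(b) for every $\mathbf C$ over $\mathbb A$ with $L_{\mathsf B}$ columns and nonzero kernel, there is an $\mathcal S\in\mathscr B(M(\mathbf C)^*)$ such that*
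$$H(\mathbf B\boldsymbol v\,|\,\mathbf C\mathbf B\boldsymbol v,Y,\boldsymbol d)<\sum_{k\in\mathcal T}r_k\qquad\text{for all }\mathcal T\in\mathscr B(M([\mathbf B]_{\mathcal S})).$$

*Then $(R_1,\dots,R_K)$ is achievable for $\mathbf B$.*

Lemma 5 is proved in Appendix A, and the theorems in Appendices B and C.

## VI. Special Case: Gaussian Channels

The proof of Theorem 2 uses $\mathcal H_{\mathbf Q}(\boldsymbol u|Y)$ only through its definition. To evaluate the region we need the following formula from [6], which extends [7, Lem. 1]. Let $\gamma(\mathbf Q)$ be the greatest common divisor of the maximal minors of $\mathbf Q$.

**Lemma 6.** *In the continuous case with $I(\boldsymbol u;Y)<\infty$, every integer matrix $\mathbf Q$ of full row rank satisfies*
$$\mathcal H_{\mathbf Q}(\boldsymbol u|Y)=h(\mathbf Q\boldsymbol u|Y)-\log\gamma(\mathbf Q).$$

A short proof is given in Appendix D.

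Consider the channel $\boldsymbol y=\mathbf H\boldsymbol x+\boldsymbol z$ with $\boldsymbol z\sim\mathcal N(\mathbf 0,\mathbf I)$ and any number of receive antennas. Fix $\beta_k,P_k>0$, let $\mathbf P=\operatorname{diag}(P_1,\dots,P_K)$, and put
$$\mathbf K=\operatorname{diag}(\boldsymbol\beta)\,(\mathbf P^{-1}+\mathbf H^{\mathsf T}\mathbf H)^{-1}\operatorname{diag}(\boldsymbol\beta),\qquad
\psi(\mathbf Q)=\frac12\log\frac{\det(\mathbf Q\mathbf K\mathbf Q^{\mathsf T})}{\gamma(\mathbf Q)^2}.$$
For the empty matrix, set $\psi=0$.

**Corollary 1** (cf. [6, Cor. 1]). *Replace (6) by*
$$\sum_{k\in\mathcal T}R_k<\frac12\sum_{k\in\mathcal T}\log(\beta_k^2P_k)-\psi(\mathbf B)+\inf_{\mathbf C}\psi(\mathbf C\mathbf B),$$
*where $\mathbf C$ runs over the integer matrices of full row rank with $M(\mathbf C)=M$. The resulting region is achievable with every transmitted sequence of user $k$ having power at most $P_k$.*

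*Proof.* For $0<\theta\le1$, take $U_k\sim\mathcal N(0,\theta\beta_k^2P_k)$, $x_k(u)=u/\beta_k$ and $c_k=x_k^2$. At $\theta=1$, Lemma 6 turns (6) into the stated inequality. The factors $2\pi e$ cancel because $|\mathcal T|=L_{\mathsf B}-\operatorname{rank}(\mathbf C)$.

For $\theta<1$, the covariance of $\boldsymbol u$ given $\boldsymbol y$ lies between $\theta\mathbf K$ and $\mathbf K$. Hence every $\psi(\mathbf Q)$ moves by at most $\frac K2\log\frac1\theta$. The finitely many strict inequalities therefore persist for some $\theta<1$, and Theorem 2 applies. ∎

## VII. Conclusion

One hashing argument yields the simultaneous-decoding region over finite fields, integers and reals. Since the part of each input that is not hashed goes into the dither, no continuity of the channel or of the modulation mappings is required. The only estimate needed uniformly over coefficient matrices comes from Lemma 1. In the continuous case, the codebooks of Lemma 5 lie in cosets of the nested lattices $\nu^{-1}\{x^n\in\mathbb Z^n:\sigma_k(x^n)=0\}$, so the algebraic structure is retained. The optimality of the region is not addressed here.

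## Appendix A. Proof of Lemma 5

Let $\boldsymbol w=\mathbf B\boldsymbol v$, and let $\mathcal W$ be its finite set of values. For each nonzero subspace spanned by a subset of $\mathcal W-\mathcal W$, choose a matrix $\mathbf C$ over $\mathbb A$ with that kernel. This gives a finite family $\mathscr F$. For $\mathbf C\in\mathscr F$, fix $\mathcal S$ as in (b) and write $H_{\mathbf C}=H(\boldsymbol w|\mathbf C\boldsymbol w,Y,\boldsymbol d)$. Choose $\epsilon>0$ so that (a), and (b) for all $\mathbf C\in\mathscr F$, hold with a margin of $3\epsilon$.

If $\mathbb A=\mathbb F_q$, let $p=q$. Otherwise, form the matrix whose columns are the elements of $\mathcal W-\mathcal W$, and let $p$ be a prime dividing none of its nonzero minors. Define syndromes as in Section IV-C, with $\ell_k=\lceil nr_k/\log p\rceil$, and let $\boldsymbol g$ denote the collection of check vectors.

**Step 1: Decoding i.i.d. inputs.** Let $(\boldsymbol u_i,Y_i)$, $i\in[n]$, be i.i.d. copies of $(\boldsymbol u,Y)$, independent of $\boldsymbol g$. Let $\boldsymbol U,\boldsymbol V,\boldsymbol D,\boldsymbol W$ be the matrices with columns $\boldsymbol u_i,\boldsymbol v_i,\boldsymbol d_i,\boldsymbol w_i$. Besides $Y^n$, give the decoder
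$$\Omega=(\boldsymbol g,\ \boldsymbol D,\ \sigma(\boldsymbol V)).$$
Let $\pi_{\mathbf C}$ be the conditional pmf of $\boldsymbol w$ given $(\mathbf C\boldsymbol w,Y,\boldsymbol d)$. The decoder looks for a unique $\tilde{\mathbf W}\in\mathcal W^n$ such that

(i) $\prod_{i=1}^n\pi_{\mathbf C}(\tilde{\mathbf w}_i\,|\,\mathbf C\tilde{\mathbf w}_i,Y_i,\boldsymbol d_i)\ge2^{-n(H_{\mathbf C}+\epsilon)}$ for every $\mathbf C\in\mathscr F$;

(ii) $\tilde{\mathbf W}=\mathbf B\tilde{\mathbf V}$ for some $\tilde{\mathbf V}\in\mathbb A^{K\times n}$ with $\sigma(\tilde{\mathbf V})=\sigma(\boldsymbol V)$.

It outputs $(\tilde{\mathbf W}+\mathbf B\boldsymbol D)/\nu$, which equals $\mathbf B\boldsymbol U$ if $\tilde{\mathbf W}=\boldsymbol W$. The true $\boldsymbol W$ always satisfies (ii). By the law of large numbers, it satisfies (i) with high probability.

Now condition on $(\boldsymbol U,Y^n)$. This fixes the list of matrices satisfying (i) and leaves $\boldsymbol g$ uniform. For each $\tilde{\mathbf W}\ne\boldsymbol W$ on the list, the column space of $\tilde{\mathbf W}-\boldsymbol W$ equals $\ker\mathbf C$ for some $\mathbf C\in\mathscr F$. Fix $\mathbf C$ and consider the candidates belonging to it.

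They all satisfy $\mathbf C\tilde{\mathbf W}=\mathbf C\boldsymbol W$, so their products in (i) are values of one and the same pmf. Hence there are at most $2^{n(H_{\mathbf C}+\epsilon)}$ of them.

For each one, $\boldsymbol\Delta=[\tilde{\mathbf W}-\boldsymbol W]_{\mathcal S}$ has rank $|\mathcal S|$ by (5). It keeps this rank modulo $p$, by the choice of $p$. Condition (ii) implies $\boldsymbol\Delta=[\mathbf B]_{\mathcal S}(\tilde{\mathbf V}-\boldsymbol V)$ with $\sigma(\tilde{\mathbf V}-\boldsymbol V)=0$. By Lemma 4 and (b), this has probability at most
$$2^{-n\sum_{k\in\mathcal T}r_k}\le2^{-n(H_{\mathbf C}+3\epsilon)}.$$
The probability that any wrong candidate satisfies both conditions is thus at most $|\mathscr F|\,2^{-2n\epsilon}$. So the decoder succeeds with high probability.

**Step 2: The randomness left to each user.** Given $\boldsymbol g$, the rows $U_k^n$ are independent, and $(D_k^n,\sigma_k(V_k^n))$ is a function of $U_k^n$. The rows therefore remain independent given $\Omega$. The conditional law $\mu_k$ of row $k$ has finite support, and almost surely
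$$\mu_k(U_k^n)=\frac1{\lambda_k}\prod_{i=1}^nP_{V_k|D_k}(V_{k,i}|D_{k,i}).$$
Here $\lambda_k$ is the conditional probability, given $(\boldsymbol g,D_k^n)$, of the realized value of $\sigma_k(V_k^n)$.

With high probability, the product is at most $2^{-n(H(V_k|D_k)-\epsilon)}$. The syndrome has at most $p^{\ell_k}\le p\,2^{nr_k}$ values, so $\mathsf P\{\lambda_k<p^{-\ell_k}2^{-n\epsilon}\}\le2^{-n\epsilon}$. By (a), it follows that with high probability
$$\mu_k(U_k^n)\le p\,2^{-n(R_k+\epsilon)}. \tag{8}$$

**Step 3: Codebooks.** Draw $\Omega$. Given $\Omega$, draw $2N_k$ codewords from $\mu_k$ for each $k$, all independently. For any fixed message tuple, the selected codewords, $\Omega$ and the channel output have exactly the joint law of $(\boldsymbol U,\Omega,Y^n)$ in Step 1. The mean error probability of that decoder therefore tends to zero.

Call a message *bad* if its codeword violates (1) or equals another codeword of the same user. By the law of large numbers and (8), a given message is bad with probability at most
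$$o(1)+2N_k\,p\,2^{-n(R_k+\epsilon)}=o(1).$$
Thus the average error probability, plus the $K$ fractions of bad messages, has mean $o(1)$. Fix a realization of $\Omega$ and the codebooks for which this sum is at most its mean. The value of $\Omega$ is now a constant built into the decoder.

For large $n$, user $k$ has at least $N_k$ messages that are not bad. Keep $N_k$ of them. The encoders are then one-to-one and satisfy (1), and the average error probability grows by a factor of at most $2^K$. ∎

## Appendix B. Proof of Theorems 1 and 2

In the continuous case, assume here that $I(\boldsymbol u;Y)<\infty$. Fix $\mathbf B$ as in Definition 2 such that the rate tuple lies in $\mathscr Q(\mathbf B)$. Since $\mathbf B\boldsymbol U$ determines $\mathbf A\boldsymbol U$, it suffices to verify the hypotheses of Lemma 5.

All terms of (6) are finite, by (4) in the continuous case. Only finitely many inequalities are involved, so there is a $\delta>0$ such that each $M$ has an $\mathcal S\in\mathscr B(M^*)$ with
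$$\mathcal H_{\mathbf B}(\boldsymbol u|Y)-J(\mathbf B,M)+2\delta<\sum_{k\in\mathcal T}\bigl(\mathcal H(U_k)-R_k-\delta\bigr)\qquad\text{for all }\mathcal T\in\mathscr B(M([\mathbf B]_{\mathcal S})). \tag{9}$$
In the discrete cases, also take $\delta\le H(U_k)-R_k$ for all $k$. With $\nu$ chosen below, set
$$r_k=\mathcal H(U_k)+\log\nu-R_k-\delta.$$

**Step 1: Choosing the resolution.** In the continuous case, apply Lemma 3 with $t=\max_MJ(\mathbf B,M)$. For all large $\nu$, we have $r_k\ge0$ and
$$\Phi_\nu(\mathbf C\mathbf B)\ge J(\mathbf B,M(\mathbf C))-\delta\qquad\text{for every }\mathbf C\text{ with nonzero kernel}.$$
By (4), we can fix such a $\nu$ that also satisfies $\Phi_\nu(\mathbf B)\le\mathcal H_{\mathbf B}(\boldsymbol u|Y)+\delta$. Put $\bar V_k=\lfloor\nu U_k\rfloor$ and $F_k=\nu U_k-\bar V_k$. Then (2) reads
$$H(\bar V_k|F_k)\ge R_k+r_k+\delta. \tag{10}$$
Given $\mathbf C$, take $\mathcal S$ and any $\mathcal T$ from (9) with $M=M(\mathbf C)$. Since $|\mathcal T|=L_{\mathsf B}-\operatorname{rank}(\mathbf C\mathbf B)$,
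$$\begin{aligned}
H(\mathbf B\bar{\boldsymbol v}\,|\,\mathbf C\mathbf B\bar{\boldsymbol v},Y)
&=H(\mathbf B\bar{\boldsymbol v}|Y)-H(\mathbf C\mathbf B\bar{\boldsymbol v}|Y)\\
&\le|\mathcal T|\log\nu+\mathcal H_{\mathbf B}(\boldsymbol u|Y)-J(\mathbf B,M)+2\delta
<\sum_{k\in\mathcal T}r_k.
\end{aligned} \tag{11}$$
In the discrete cases, take $\nu=1$, $\bar V_k=U_k$ and $F_k=0$. Then $r_k\ge0$, and (10) and (11) follow directly from the definitions and (9).

**Step 2: Moving large values into the dither.** Over $\mathbb F_q$, Lemma 5 already applies with $V_k=U_k$ and $D_k=0$. Otherwise, let
$$O_k=\bar V_k\,\mathbb 1\{|\bar V_k|>\tau\},\qquad V_k=\bar V_k-O_k,\qquad D_k=O_k+F_k.$$
Then $\nu U_k=V_k+D_k$, and $V_k$ has finitely many values. Knowing $D_k$ is the same as knowing its integer part $O_k$ and its fractional part $F_k$.

The entropy $H(\bar V_k)$ is finite, by assumption or by Lemma 2. The entropy $H(O_k)$ is a tail of that convergent series, plus the term $-\mathsf P\{O_k=0\}\log\mathsf P\{O_k=0\}$. Both vanish as $\tau\to\infty$, so we can fix $\tau$ with $H(O_k)<\delta$ for all $k$. By (10),
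$$H(V_k|D_k)=H(\bar V_k|F_k,O_k)\ge H(\bar V_k|F_k)-H(O_k)>R_k+r_k,$$
which is (a). Since $\boldsymbol d$ determines $\bar{\boldsymbol v}-\boldsymbol v$, we have for every $\mathbf C$
$$H(\mathbf B\boldsymbol v|\mathbf C\mathbf B\boldsymbol v,Y,\boldsymbol d)=H(\mathbf B\bar{\boldsymbol v}|\mathbf C\mathbf B\bar{\boldsymbol v},Y,\boldsymbol d)\le H(\mathbf B\bar{\boldsymbol v}|\mathbf C\mathbf B\bar{\boldsymbol v},Y).$$
Together with (11), this is (b). Lemma 5 now proves Theorem 1, and Theorem 2 under condition 1. ∎

## Appendix C. Proof of Theorem 2 for Infinite Mutual Information

It remains to treat $Y=X+Z$, with $X=\sum_kh_kU_k$ and $I(\boldsymbol u;Y)=\infty$. The proof in [6] assumes finite mutual information, but the statement there permits this case. Let $\mathcal K=\{k:h_k\ne0\}$. We show that either $\mathscr Q(\mathbf B)$ is empty or all rates are achievable for $\mathbf B$.

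**Case 1: Column $k$ of $\mathbf B$ is nonzero for some $k\notin\mathcal K$.** Take $\mathbf C$ and $i$ as in Remark 1, and let $\bar{\boldsymbol v}=\lfloor\nu\boldsymbol u\rfloor$. Then
$$h(U_k)+\log\nu\le H(\bar V_k)\le H(\mathbf B\bar{\boldsymbol v}|\mathbf C\mathbf B\bar{\boldsymbol v},Y)\le\log\nu+O(1).$$
The first inequality follows from (2). For the second, condition further on $(U_j)_{j\ne k}$. These variables determine $\mathbf C\mathbf B\bar{\boldsymbol v}$ and, together with $Y$, are independent of $U_k$. The third follows from Lemma 2, since $\mathbf C\mathbf B\bar{\boldsymbol v}$ and the $i$-th entry of $\mathbf B\bar{\boldsymbol v}$ determine $\mathbf B\bar{\boldsymbol v}$.

Whenever the quantities are defined, we get $d_{\mathbf B}(\boldsymbol u|Y)=d_{\mathbf C\mathbf B}(\boldsymbol u|Y)+1$ and
$$\mathcal H_{\mathbf B}(\boldsymbol u|Y)\ge\mathcal H_{\mathbf C\mathbf B}(\boldsymbol u|Y)+h(U_k)\ge J(\mathbf B,M(\mathbf C))+h(U_k).$$
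The right side of (7) is thus nonpositive or undefined, and $\mathscr Q(\mathbf B)$ is empty.

**Case 2: All nonzero columns of $\mathbf B$ are indexed by $\mathcal K$.** It suffices to decode the messages of the users in $\mathcal K$. Given $\lfloor\boldsymbol u\rfloor$, the variable $\lfloor X\rfloor$ takes a bounded number of values, so $h(X)<\infty$ by (F1). For $k\in\mathcal K$,
$$I((U_j)_{j\ne k};Y)\le I((U_j)_{j\ne k};X)=h(X)-h(h_kU_k)<\infty.$$
The chain rule gives $I(U_k;Y|(U_j)_{j\ne k})=\infty$. The users outside $\mathcal K$ are independent of everything else, so $I([\boldsymbol u]_{\mathcal T};Y,[\boldsymbol u]_{\mathcal K\setminus\mathcal T})=\infty$ for every nonempty $\mathcal T\subseteq\mathcal K$. By (F2), there are finite quantizers for the $U_k$ and $Y$ under which each of these mutual informations still exceeds $\sum_{k\in\mathcal T}R_k$.

These are the classical multiple-access conditions. Under them, i.i.d. codebooks with joint typicality decoding have vanishing mean error probability [17, Ch. 4]. Draw $2N_k$ codewords with i.i.d. entries from the law of $U_k$, and apply that decoder to the quantized codewords and output. The unquantized codewords are almost surely distinct. Expurgating as in Step 3 of Appendix A enforces (1). ∎

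## Appendix D. Proof of Lemma 6

Let $t_1=\operatorname{rank}(\mathbf Q)$ and $t_2=K-t_1$. By the Smith normal form, $\mathbf Q=\mathbf S\mathbf T_1$, where $|\det\mathbf S|=\gamma(\mathbf Q)$ and $\mathbf T_1$ consists of the first $t_1$ rows of a unimodular matrix $\mathbf T$. Let $\mathbf T_2$ contain the other rows. Put $\boldsymbol x_j=\mathbf T_j\boldsymbol u$ and $\boldsymbol z_j=\mathbf T_j\lfloor\nu\boldsymbol u\rfloor$ for $j=1,2$.

We have $\Phi_\nu(\mathbf Q)=H(\boldsymbol z_1|Y)-t_1\log\nu$ and $h(\mathbf Q\boldsymbol u|Y)=h(\boldsymbol x_1|Y)+\log\gamma(\mathbf Q)$. It therefore suffices to show that $\Phi_\nu(\mathbf Q)\to h(\boldsymbol x_1|Y)$.

Given $\lfloor\boldsymbol u\rfloor$, the vector $\lfloor\mathbf T\boldsymbol u\rfloor$ takes a bounded number of values, so it has finite entropy. By (F1), both $h(\boldsymbol x_j)$ are bounded above. Their sum is at least $h(\mathbf T\boldsymbol u)=h(\boldsymbol u)$, so both are finite.

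Fix a power of two $m$. Since $\boldsymbol z_j-\nu\boldsymbol x_j$ is bounded, $\boldsymbol z_j$ takes at most $(\nu/m+O(1))^{t_j}$ values given $\lfloor m\boldsymbol x_j\rfloor$. Also, $\lfloor m\boldsymbol x_1\rfloor-\lfloor m\boldsymbol z_1/\nu\rfloor$ stays in a fixed finite set as $\nu\to\infty$. It tends to zero almost surely, because $m\boldsymbol x_1$ almost surely has no integer entry. Hence $H(\lfloor m\boldsymbol x_1\rfloor\,|\,\boldsymbol z_1)\to0$. The chain rule now gives
$$\begin{aligned}
\limsup_{\nu\to\infty}\bigl\{H(\boldsymbol z_1|Y)-t_1\log\nu\bigr\}&\le H(\lfloor m\boldsymbol x_1\rfloor\,|\,Y)-t_1\log m,\\
\limsup_{\nu\to\infty}\bigl\{H(\boldsymbol z_2|\boldsymbol z_1,Y)-t_2\log\nu\bigr\}&\le H(\lfloor m\boldsymbol x_2\rfloor\,|\,\lfloor m\boldsymbol x_1\rfloor,Y)-t_2\log m.
\end{aligned}$$

Apply (F1) and (F2) to $\boldsymbol x_1$ and to $\mathbf T\boldsymbol u$. As $m\to\infty$, the right sides tend to $h(\boldsymbol x_1|Y)$ and $h(\boldsymbol u|Y)-h(\boldsymbol x_1|Y)$, respectively. On the other hand, by (2) and data processing, the two expressions in braces add up to
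$$H(\lfloor\nu\boldsymbol u\rfloor|Y)-K\log\nu\ge h(\boldsymbol u)-I(\boldsymbol u;Y)=h(\boldsymbol u|Y).$$
So the first expression also has limit inferior at least $h(\boldsymbol x_1|Y)$, and it converges to that value. ∎
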